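\documentclass[12pt,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath, amsthm}
\usepackage{geometry}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\FF{\mathbb{F}}
\def\KK{\mathbb{K}}
\def\one{\mathbf{1}}

\numberwithin{equation}{section}

\newcommand{\Det}{\mathop{\rm Det}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\title{A short proof of polynomial time computability\\ of the degree of Dieudonn\'e determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A_1,\ldots,A_m$ be $n \times n$ matrices over a field $\KK$, and let $c_1,\ldots,c_m$ be integers of absolute value at most $C$. Hirai and Ikeda proved that the degree in $t$ of the Dieudonn\'e determinant of
\[
A[c] = \sum_{k=1}^m A_k x_k t^{c_k},
\]
with noncommutative variables $x_k$, is computable in time polynomial in $n$, $m$, and $\log C$. We give a short proof of this theorem. As in theirs, we scale the costs and call a noncommutative rank algorithm. Our analysis counts the duality gap: it is at most $n$ when a scaling phase begins, and each iteration reduces it by at least one. An iteration is a triangular change of bases over $\KK$. The proof needs no Euclidean building, discrete convexity, or truncation of power series, and it lowers the number of calls from $O(n^2 m \log C)$ to $O(n \log C)$.
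\end{abstract}

\noindent
Keywords: Edmonds' problem, noncommutative rank, Dieudonn\'e determinant, cost scaling, assignment problem.

\section{Introduction}

In {\em Edmonds' problem}~\cite{Edmonds67}, we are given $n \times n$ matrices $A_1,\ldots,A_m$ over a field $\KK$, and want to know the rank of the symbolic matrix
\begin{equation}\label{eqn:A}
A = \sum_{k=1}^m A_k x_k.
\end{equation}
Bipartite matching and linear matroid intersection are special cases. For commuting variables $x_k$, it is open whether a deterministic polynomial time algorithm exists. For noncommuting variables, the rank is taken over the {\em free skew field} $\FF := \KK(\langle x_1,\ldots,x_m \rangle)$ and is called the {\em noncommutative rank (nc-rank)}. This version has been solved.

\begin{Thm}[\cite{GGOW,IQS}]\label{thm:ncrank}
There is a deterministic algorithm for the nc-rank of $A$ whose running time is polynomial in $n$ and $m$.
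\end{Thm}

To obtain a weighted problem, take a cost vector $c \in \ZZ^m$ and a variable $t$ commuting with everything, and put
\begin{equation}\label{eqn:Ac}
A[c] := \sum_{k=1}^m A_k x_k t^{c_k}.
\end{equation}
The quantity of interest, introduced by Hirai~\cite{Hirai19}, is the degree in $t$ of the {\em Dieudonn\'e determinant} $\Det A[c]$. For the matrix of a bipartite graph, it is the maximum weight of a perfect matching. The algorithms of Hirai~\cite{Hirai19} and Oki~\cite{Oki} compute it in time polynomial in $n$, $m$, and $C := \max_k |c_k|$. Hirai and Ikeda reduced the dependence on $C$ to a logarithmic one.

\begin{Thm}[{\cite[Theorem 1.2]{HiraiIkeda}}]\label{thm:main}
Let $\KK$ be any field, and count each arithmetic operation in $\KK$ as one step. Then there is a deterministic algorithm for $\deg \Det A[c]$ whose running time is polynomial in $n$, $m$, and $\log C$.
\end{Thm}

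The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:main}. We bound $\deg \Det A[c]$ from above by {\em covers}, which are the dual solutions of the assignment problem, taken after a change of bases over $\KK$. One nc-rank computation either certifies that a cover is optimal or yields a cover of smaller integer value. Now reveal the costs one bit at a time. If the optimum before a new bit is $w$, then the optimum after it is at least $2w$, and doubling the old cover gives a new cover of value $2w+n$. So $n$ improvements per bit suffice.

The proof relies on the elementary properties of $\Det$ and on the constructive form of Theorem~\ref{thm:ncrank}. The latter concerns the unweighted problem only, and it is also the subroutine of the earlier proofs. No result on the weighted problem is assumed.

\paragraph{Related work.}
We know of two earlier proofs of Theorem~\ref{thm:main}. Hirai and Ikeda~\cite{HiraiIkeda} apply cost scaling to the {\bf Deg-Det} algorithm of~\cite{Hirai19}, a descendant of Murota's combinatorial relaxation~\cite{Murota95}. They control a scaling phase by the distance from the current solution to an optimal one in a Euclidean building. This requires an iteration bound based on L-convexity and a sensitivity theorem based on N-convexity, and gives $O(n^2m)$ iterations per phase. As their solutions are matrices over $\KK(t)$, they must also justify a truncation of power series. We keep their scaling scheme and measure progress by the objective value instead of the distance. This makes both convexity arguments unnecessary.

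The second proof is the {\bf Hungarian Deg-Det} algorithm of Hirai, Iwamasa, Oki, and Soma~\cite{HIOS}. It achieves more: it is strongly polynomial, with $O(n^2)$ dual updates, and handles minors of all sizes. Its iteration bound depends on choosing a particular ({\em dominant}) solution of each nc-rank problem and on taking long steps. Covers and the corresponding min-max formula are due to~\cite{HIOS}, and our Lemma~\ref{lem:descent} is a unit-step form of their dual update. With scaling, any solution of the nc-rank problem will do, and nothing about the sequence of updates has to be analyzed.

For the assignment problem, improving a cover by means of a large zero block goes back to Egerv\'ary~\cite{Egervary}, and the $O(n)$ bound on the gap after doubling is the idea behind Gabow's scaling algorithm~\cite{Gabow}. Our contribution is to show that this classical argument suffices for Theorem~\ref{thm:main}.

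\paragraph{Organization.}
Section~\ref{sec:pre} collects what we need about nc-rank and the Dieudonn\'e determinant. Section~\ref{sec:algorithm} describes the algorithm and proves Theorem~\ref{thm:main}. Section~\ref{sec:consequences}, which is not needed for that proof, derives the known duality formulas and strong polynomiality as corollaries.

\section{Preliminaries}\label{sec:pre}

We write $[n] := \{1,\ldots,n\}$ and $e_i$ for the $i$-th unit vector. The $0,1$ vector with support $I$ is $\one_I$, and $\one$ is the all-one vector. Vectors are compared componentwise. For $\alpha \in \ZZ^n$, the diagonal matrix with entries $t^{\alpha_1},\ldots,t^{\alpha_n}$ is written $(t^{\alpha})$.

\subsection{Nc-rank}

A matrix $A$ of form (\ref{eqn:A}) is {\em nc-nonsingular} if it is invertible over $\FF$, and {\em nc-singular} otherwise. A {\em vanishing pair} for $A$ is a pair of subspaces $U,V \subseteq \KK^n$ such that
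\[
u^{\top} A_k v = 0 \quad (u \in U,\ v \in V,\ k \in [m]) \qquad \mbox{and} \qquad \dim U + \dim V > n.
\]

\begin{Thm}[\cite{FR,IQS}]\label{thm:oracle}
$A$ is nc-singular if and only if it has a vanishing pair. Over any field $\KK$, a deterministic algorithm decides whether this is the case, and if so finds bases of a vanishing pair, in time polynomial in $n$ and $m$.
\end{Thm}

The equivalence is in~\cite[Theorem 1]{FR}. The algorithm is~\cite[Theorem 1.5 and Corollary 1.7]{IQS}. It returns a subspace $V$ with $\dim \sum_k A_kV < \dim V$, and we let $U$ be the annihilator of $\sum_k A_k V$. We call this algorithm {\em the subroutine}.

\subsection{The degree of the Dieudonn\'e determinant}

Let $\FF(t)$ be the skew field of fractions of $\FF[t]$. Each of its nonzero elements $p$ expands as $p^{(d)}t^d + p^{(d-1)}t^{d-1} + \cdots$ with coefficients in $\FF$ and $p^{(d)} \neq 0$. Then $\deg p := d$, and $\deg 0 := -\infty$. The elements of degree at most $0$ form a ring $\FF(t)^-$, and $p \mapsto p^{(0)}$ is a ring homomorphism from $\FF(t)^-$ to $\FF$. We apply it to matrices entrywise.

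The Dieudonn\'e determinant of an $n \times n$ matrix $M$ over $\FF(t)$ is an element of $\FF(t)$ defined up to multiplicative commutators; see~\cite{Dieudonne} or~\cite[Section 9.2]{Cohn}. Commutators have degree $0$, so $\deg \Det M$ is well-defined, and it equals $-\infty$ exactly when $M$ is singular. We use the following standard rules:
\begin{itemize}
\item $\deg \Det MM' = \deg \Det M + \deg \Det M'$.
\item $\deg \Det M = \sum_i \deg M_{ii}$ if $M$ is triangular.
\item $\deg \Det M = \deg \det M$ if $M$ is a matrix over $\KK(t)$. In particular, $\deg \Det$ vanishes on $GL_n(\KK)$.
\end{itemize}
The next lemma is known (see~\cite{Hirai19}); we include a proof.

\begin{Lem}\label{lem:proper}
If $M$ is an $n \times n$ matrix over $\FF(t)^-$, then $\deg \Det M \leq 0$, with equality if and only if $M^{(0)}$ is invertible over $\FF$.
\end{Lem}
\begin{proof}
Make $M$ upper triangular by Gaussian elimination on rows, choosing in each column a pivot of maximum degree among the remaining rows. All multipliers then lie in $\FF(t)^-$. Hence each row operation is invertible over $\FF(t)^-$, and affects neither $\deg \Det M$ nor the invertibility of $M^{(0)}$. For triangular $M$ we have $\deg \Det M = \sum_i \deg M_{ii} \leq 0$, with equality if and only if every $M_{ii}^{(0)}$ is nonzero.
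\end{proof}

\section{Algorithm}\label{sec:algorithm}

Throughout this section, the matrix $A$ is fixed and the cost vector varies.

\subsection{Covers}

A matrix $B = \sum_k B_k x_k$ is {\em equivalent} to $A$ if $B = SAT$ for some $S,T \in GL_n(\KK)$. In this case $B[c] = SA[c]T$, and so $\deg \Det B[c] = \deg \Det A[c]$ for every $c$.

A {\em cover for $c$} is a triple $(B,\alpha,\beta)$, where $B$ is equivalent to $A$ and $\alpha,\beta \in \ZZ^n$ satisfy
\begin{equation}\label{eqn:cover}
\alpha_i + \beta_j < c_k \ \Longrightarrow\ (B_k)_{ij} = 0 \qquad (i,j \in [n],\ k \in [m]).
\end{equation}
Its {\em value} is $\sum_i \alpha_i + \sum_j \beta_j$. Its {\em leading matrix} $\hat B = \sum_k \hat B_k x_k$ is given by
\[
(\hat B_k)_{ij} :=
\begin{cases}
(B_k)_{ij} & \mbox{if } \alpha_i + \beta_j = c_k, \\
0 & \mbox{otherwise.}
\end{cases}
\]
The cover is {\em tight} if $\hat B$ is nc-nonsingular.

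\begin{Lem}\label{lem:weak}
The value of a cover for $c$ is at least $\deg \Det A[c]$, with equality if and only if the cover is tight.
\end{Lem}
\begin{proof}
The $(i,j)$-entry of $M := (t^{-\alpha}) B[c] (t^{-\beta})$ is $\sum_k (B_k)_{ij} x_k t^{c_k - \alpha_i - \beta_j}$. By (\ref{eqn:cover}), $M$ is a matrix over $\FF(t)^-$, and $M^{(0)} = \hat B$. Also $\deg \Det M = \deg \Det A[c] - \sum_i \alpha_i - \sum_j \beta_j$. Apply Lemma~\ref{lem:proper}.
\end{proof}

\subsection{Descent step}

\begin{Lem}\label{lem:descent}
Given a cover for $c$, one call of the subroutine and $O(mn^3)$ further operations suffice either to confirm that it is tight or to find a cover for $c$ of smaller value.
\end{Lem}
\begin{proof}
Let $(B,\alpha,\beta)$ be the cover. Permute rows and columns so that $\alpha_1 \leq \cdots \leq \alpha_n$ and $\beta_1 \leq \cdots \leq \beta_n$, and call the subroutine for $\hat B$. If the cover is not tight, we get a vanishing pair $U,V$ for $\hat B$.

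By Gaussian elimination, find a basis $(u_i)_{i \in I}$ of $U$, indexed by a set $I \subseteq [n]$, such that the last nonzero entry of $u_i$ is in position $i$. Put $u_i := e_i$ for $i \notin I$. Obtain $J$ and $v_1,\ldots,v_n$ from $V$ in the same way. The matrix $S$ with rows $u_i^{\top}$ and the matrix $T$ with columns $v_j$ are triangular and nonsingular. Define
\begin{equation}\label{eqn:update}
B' := SBT, \qquad \alpha' := \alpha - \one_I, \qquad \beta' := \beta + \one - \one_J.
\end{equation}
This takes $O(mn^3)$ operations and lowers the value by $|I| + |J| - n \geq 1$.

It remains to check (\ref{eqn:cover}). Suppose that $\alpha'_i + \beta'_j < c_k$. By (\ref{eqn:update}), either
\begin{center}
(a) $\alpha_i + \beta_j < c_k$, \qquad or \qquad (b) $\alpha_i + \beta_j = c_k$, $i \in I$, and $j \in J$.
\end{center}
The entry $(B'_k)_{ij} = u_i^{\top} B_k v_j$ involves only the entries $(B_k)_{pq}$ with $p \leq i$ and $q \leq j$, and these satisfy $\alpha_p + \beta_q \leq \alpha_i + \beta_j$. In case (a), they are all zero by (\ref{eqn:cover}). In case (b), each of them equals $(\hat B_k)_{pq}$, again by (\ref{eqn:cover}), and hence $(B'_k)_{ij} = u_i^{\top} \hat B_k v_j = 0$.
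\end{proof}

\subsection{Cost-scaling}

The following lemma takes the place of the sensitivity theorem of~\cite{HiraiIkeda}.

\begin{Lem}\label{lem:gap}
Let $b,c \in \ZZ^m$ satisfy $2b \leq c \leq 2b + \one$, and let $(B,\alpha,\beta)$ be a tight cover for $b$ of value $w$. Then:
\begin{itemize}
\item[{\rm (1)}] $(B, 2\alpha + \one, 2\beta)$ is a cover for $c$ of value $2w + n$.
\item[{\rm (2)}] Every cover for $c$ has value at least $2w$.
\end{itemize}
\end{Lem}
\begin{proof}
(1). If $(B_k)_{ij} \neq 0$, then $2\alpha_i + 1 + 2\beta_j \geq 2b_k + 1 \geq c_k$.

(2). The triple $(B,2\alpha,2\beta)$ is a cover for $2b$ with the same leading matrix as the given one, so it is tight. By Lemma~\ref{lem:weak}, no cover for $2b$ has value below $2w$. Since $c \geq 2b$, every cover for $c$ is a cover for $2b$.
\end{proof}

Let $N := \lceil \log_2 (2C+2) \rceil$, and define $c^{(\theta)} \in \ZZ^m$ for $\theta = 0,1,\ldots,N$ by
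\[
c^{(\theta)}_k := \lfloor (c_k + C)/2^{N-\theta} \rfloor.
\]
Then $c^{(0)} = 0$, $c^{(N)} = c + C\one$, and $2c^{(\theta-1)} \leq c^{(\theta)} \leq 2c^{(\theta-1)} + \one$.

\begin{description}
\item[Algorithm: Cover-Scaling]
\item[Input:] $A_1,\ldots,A_m \in \KK^{n \times n}$ and $c \in \ZZ^m$.
\item[Output:] $\deg \Det A[c]$.
\item[0:] If $A$ is nc-singular, output $-\infty$ and stop. Otherwise, set $(B,\alpha,\beta) \leftarrow (A,0,0)$.
\item[1:] For $\theta = 1,\ldots,N$: set $(\alpha,\beta) \leftarrow (2\alpha + \one, 2\beta)$, and improve the cover $(B,\alpha,\beta)$ for $c^{(\theta)}$ by Lemma~\ref{lem:descent} until it is tight.
\item[2:] Output $\sum_i \alpha_i + \sum_j \beta_j - nC$.
\end{description}

Since the subroutine runs in polynomial time, Theorem~\ref{thm:main} follows from the next statement.

\begin{Thm}\label{thm:explicit}
{\bf Cover-Scaling} outputs $\deg \Det A[c]$. It makes at most $(n+1)N + 1$ calls of the subroutine, each for a matrix of form {\rm (\ref{eqn:A})}. Its remaining work consists of $O(mn^4N)$ operations in $\KK$ and on integers of $O(N + \log n)$ bits.
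\end{Thm}
\begin{proof}
Suppose that $A$ is nc-singular. By Theorem~\ref{thm:oracle}, some $SAT$ with $S,T \in GL_n(\KK)$ has an $r \times s$ zero submatrix with $r + s > n$. So does $SA[c]T$, which is therefore singular, and the output $-\infty$ is correct.

Otherwise, $(A,0,0)$ is a tight cover for $c^{(0)} = 0$, since its leading matrix is $A$. Suppose that phase $\theta$ of step 1 starts from a tight cover for $c^{(\theta-1)}$ of value $w$. By Lemma~\ref{lem:gap}, the doubled triple is a cover for $c^{(\theta)}$ of value $2w+n$, and the value cannot fall below $2w$. Values are integers, so the phase reaches a tight cover for $c^{(\theta)}$ after at most $n$ improvements and $n+1$ calls. By Lemma~\ref{lem:weak}, the value after phase $N$ is $\deg \Det (t^C A[c]) = \deg \Det A[c] + nC$.

Finally, an improvement changes each entry of $\alpha$ and $\beta$ by at most one. In one phase, the largest absolute value $a$ of these entries thus grows to at most $2a + n + 1$, and so it never exceeds $(n+1)2^N$.
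\end{proof}

Like Theorem~\ref{thm:main}, this counts field operations; we do not bound the bit-length of the entries of $B$ when $\KK = \QQ$. For that case, \cite[Section 4.4]{HiraiIkeda} reduces the computation of $\deg \Det A[c]$ to computations over small prime fields, for which the present algorithm can be used.

\section{Consequences}\label{sec:consequences}

\subsection{Duality}

In~\cite{HiraiIkeda}, the right-hand side of (\ref{eqn:D}) below serves as the definition of $\deg \Det A[c]$. The argument above shows that the two definitions agree, so it proves Theorem~\ref{thm:main} under either one.

\begin{Cor}[\cite{Hirai19,HIOS}]\label{cor:duality}
$\deg \Det A[c]$ is the infimum of the values of covers for $c$. Moreover,
\begin{equation}\label{eqn:D}
\deg \Det A[c] = \inf\, (- \deg \det P - \deg \det Q),
\end{equation}
where $P,Q \in GL_n(\KK(t))$ range over the pairs such that all entries of $PA_kQ$ have degree at most $-c_k$ for each $k \in [m]$.
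\end{Cor}
\begin{proof}
If $A$ is nc-nonsingular, the last cover $(B,\alpha,\beta)$ of the algorithm gives the tight cover $(B, \alpha - C\one, \beta)$ for $c$. If $A$ is nc-singular, then $\deg \Det A[c] = -\infty$ and no cover is tight, so Lemma~\ref{lem:descent}, applied repeatedly to $(A,C\one,0)$, gives covers of arbitrarily small value. With Lemma~\ref{lem:weak}, this proves the first claim.

In (\ref{eqn:D}), the inequality $\leq$ is Lemma~\ref{lem:proper} for $PA[c]Q$. For $\geq$, note that a cover $(SAT,\alpha,\beta)$ gives the admissible pair $P = (t^{-\alpha})S$, $Q = T(t^{-\beta})$ with the same value.
\end{proof}

\subsection{Strong polynomiality}

Hirai and Ikeda remove the dependence on $C$ by the following rounding theorem, which they apply through blow-ups and nc-Newton polytopes. Covers allow us to apply it directly.

\begin{Thm}[\cite{FrankTardos}]\label{thm:FT}
For $c \in \ZZ^m$ and a positive integer $L$, one can find $\bar c \in \ZZ^m$ with $\max_k |\bar c_k| \leq 2^{4m^3} L^{m(m+2)}$ such that $c^{\top}z$ and $\bar c^{\top} z$ have the same sign whenever $z \in \ZZ^m$ and $\sum_k |z_k| < L$. The number of arithmetic operations is polynomial in $m$ and $\log L$, and the numbers involved have bit-length polynomial in $m$, $\log L$, and $\log C$.
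\end{Thm}

\begin{Cor}[\cite{HiraiIkeda,HIOS}]
$\deg \Det A[c]$ can be computed with a number of operations, in $\KK$ and on integers of polynomial bit-length, that is bounded by a polynomial in $n$ and $m$ alone.
\end{Cor}
\begin{proof}
We may assume that $A$ is nc-nonsingular. For $B$ equivalent to $A$, form the bipartite multigraph that has an edge $ij$ with label $k$ and weight $c_k$ whenever $(B_k)_{ij} \neq 0$. It has a perfect matching by Hall's theorem, since $B$ has no $r \times s$ zero submatrix with $r+s > n$. Let $f_B(c)$ be the maximum weight of a perfect matching. By Egerv\'ary's theorem (see~\cite[Chapter 17]{Schrijver}), $f_B(c)$ is the minimum of $\sum_i \alpha_i + \sum_j \beta_j$ over $\alpha,\beta \in \ZZ^n$ satisfying (\ref{eqn:cover}). Hence Corollary~\ref{cor:duality} reads
\[
\deg \Det A[c] = \min_B f_B(c) \qquad (c \in \ZZ^m).
\]

The weight of a perfect matching is $c^{\top}z$, where $z \in \ZZ^m$ counts its labels, so that $z \geq 0$ and $\sum_k z_k = n$. Take $\bar c$ from Theorem~\ref{thm:FT} with $L = 2n+1$. Then $c$ and $\bar c$ order all such vectors $z$ in the same way. Consequently, a matrix $B$ that minimizes $f_B(\bar c)$ also minimizes $f_B(c)$. {\bf Cover-Scaling} for $\bar c$ ends with such a $B$ after $O(m^3 + m^2 \log n)$ phases, and the Hungarian method then computes $f_B(c)$ in strongly polynomial time.
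\end{proof}

\end{document}
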